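\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\bs}{\overline{\sigma}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\RR}{RR}

\title[Chern classes in a stable range]{Positivity of Chern classes of hyper-K\"ahler manifolds in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

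\begin{document}

\begin{abstract}
Beckmann and Song conjectured that every Chern monomial of a compact hyper-K\"ahler manifold has positive Fujiki constant, and Jiang conjectured that the coefficients of the Riemann--Roch polynomial are log-concave. For an arbitrary hyper-K\"ahler manifold of dimension $2n$, we prove the first conjecture in degrees up to a constant times $n^{1/12}$, and the second for the leading coefficients up to a constant times $n^{2/3}$. Both results follow from an Alexandrov--Fenchel inequality on the holonomy bundle, in which the conjugate of the symplectic form takes the place of a K\"ahler form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two positivity conjectures}
Let $X$ be a compact hyper-K\"ahler manifold\footnote{That is, a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$.} of dimension $2n\geq 4$, with Beauville--Bogomolov--Fujiki form $q$. Every polynomial $c\in H^{4k}(X,\BR)$ in the Chern classes has a \emph{Fujiki constant} $C(c)$, \textit{cf.}~\cite{Fu,Hu}, characterized by
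\begin{equation}\label{fujiki}
\int_X c\cdot \alpha^{2n-2k}=C(c)\,q(\alpha)^{n-k},\qquad \alpha\in H^2(X,\BC).
\end{equation}
The constants of the Todd class make up the \emph{Riemann--Roch polynomial}
\[
\RR_X(t)=\sum_{k=0}^n r_k\,t^{n-k},\qquad \RR_X(q(\alpha))=\int_X e^\alpha\td(X).
\]
The following is the main positivity theorem known for all $X$.

\begin{thm}[Jiang {\cite[Section 5]{J}}]\label{jiang}
After rescaling $t$ by a positive constant, we have
\[
\RR_X(t)=\sum_{0\leq 2i\leq n} b_i\,Q_{n-2i}(t),\qquad Q_m(t)=\sum_{l=0}^m\binom{m+l+1}{2l+1}t^l,
\]
with $b_0>0$ and $b_i\geq 0$. In particular, every $r_k$ is positive.
\end{thm}

The known examples satisfy stronger inequalities, which are expected to be universal.

\begin{conj}[Beckmann--Song \cite{BS}]\label{conjA}
We have $C(c_{2k_1}\cdots c_{2k_r})>0$ whenever $k_1+\dots+k_r\leq n$.
\end{conj}

\begin{conj}[Jiang \cite{J}]\label{conjB}
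We have $r_k^2\geq r_{k-1}r_{k+1}$ for $0<k<n$.
\end{conj}

In top degree, Conjecture~\ref{conjA} is a question of Oberdieck, Song, and Voisin \cite{OSV}. The positivity of $C(c_2)$ and $C(c_2^2)$ is classical, and $C(c_4)$ is studied in \cite{BS}. In higher degrees, the identities of Hitchin--Sawon \cite{HS} and Nieper-Wi{\ss}kirchen \cite{N} and Theorem~\ref{jiang} control two particular combinations of monomials, namely the components of $\td^{1/2}$ and $\td$. Voisin \cite{V} obtained positivity results for Chern classes when $X$ has a Lagrangian fibration, under assumptions on the dimensions of its rank strata. We know of no earlier result which gives the sign of $C(c_6)$ for a manifold of unspecified deformation type.

We prove both conjectures in a range of degrees which grows like a power of $n$. No assumption is made on the deformation type or on the Betti numbers. We do not prove the conjectures in full; in particular, our range does not contain the Chern numbers.

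\subsection{Schur classes}
Write the Chern roots of $X$ as $\pm x_1,\dots,\pm x_n$ and set $y_i=-x_i^2$. A symmetric polynomial of degree $k$ in the $y_i$ defines a class $c\in H^{4k}(X,\BR)$. The $k$-th elementary symmetric polynomial gives $c_{2k}$. We denote by $s_\lambda$ the class given by the Schur polynomial of a partition $\lambda$, and by $f^\lambda$ the number of standard tableaux of shape $\lambda$.

It is convenient to replace $C(c)$ by
\[
\br{c}:=\frac{n!}{(n-k)!}\cdot\frac{\int_X c\cdot(\sigma\bs)^{n-k}}{\int_X(\sigma\bs)^n}.
\]
Taking $\alpha=\sigma+\bs$ in \eqref{fujiki} shows that $\br{c}$ and $C(c)$ have the same sign. In particular $\br{c_2}>0$.

\subsection{Main results}

\subsubsection{Chern monomials}
In low degrees, all Fujiki constants are asymptotically determined by that of $c_2$.

\begin{thm}\label{thmA}
Let $\lambda$ be a partition of $k\geq 2$, and assume $n\geq(10k)^{12}$. Then
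\[
\br{s_\lambda}=\frac{f^\lambda}{k!}\,\br{c_2}^k\,(1+\epsilon),\qquad |\epsilon|\leq 1100\,k^2n^{-1/4}<1.
\]
\end{thm}

A product of elementary symmetric polynomials is a nonnegative combination of Schur polynomials. This gives the following.

\begin{cor}\label{corA}
Conjecture~\ref{conjA} holds if $k=k_1+\dots+k_r$ is at most $n^{1/12}/10$. In this range
\[
\br{c_{2k_1}\cdots c_{2k_r}}=\frac{\br{c_2}^k}{k_1!\cdots k_r!}\,(1+\epsilon),\qquad|\epsilon|\leq 1100\,k^2n^{-1/4}.
\]
\end{cor}

Thus a given Chern monomial can violate the conjecture, or vanish, in only finitely many dimensions. If $X$ has a Lagrangian fibration, $L$ is the pull-back of an ample class on the base, and $H$ is a K\"ahler class, then polarizing \eqref{fujiki} gives
\[
\int_X c_{2k_1}\cdots c_{2k_r}\cdot L^{n-k}H^{n-k}>0
\]
in the same range, with no hypothesis on the singular fibers.

\subsubsection{Riemann--Roch polynomials}
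For the Todd class we reach a larger range.

\begin{thm}\label{thmB}
There is an absolute constant $c_0>0$ such that $r_k^2>r_{k-1}r_{k+1}$ for every $X$ and every $1\leq k\leq c_0n^{2/3}$.
\end{thm}

\subsubsection{Adjoint orbits}
Both theorems come from an inequality which holds in all degrees; see Theorem~\ref{AF}. We state here its consequence for characteristic classes.

Give the compact Lie algebra $\fsp(n)\subset\mathfrak{u}(2n)$ the inner product $(A,B)=-\tr(AB)$. If $A$ has eigenvalues $\pm x_i$, an invariant polynomial in $A$ is a symmetric polynomial in $y_i=-x_i^2$, and so defines a class on $X$. For $\xi\in\fsp(n)$, let $O_{\xi,k}\in H^{4k}(X,\BR)$ be the class of
\[
A\longmapsto\frac{1}{(2k)!}\int_{\Sp(n)}(g\xi g^{-1},A)^{2k}\,dg .
\]

\begin{thm}\label{thmC}
For every $\xi\in\fsp(n)$, the numbers $k!\,\br{O_{\xi,k}}$ with $0\leq k\leq n$ are nonnegative and form a log-concave sequence. Moreover $k!\,\br{O_{\xi,k}}\leq\br{O_{\xi,1}}^k$.
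\end{thm}

The Todd class is an average of the classes $O_{\xi,k}$, which leads to Theorem~\ref{thmB}. For Theorem~\ref{thmA} we use the inequality differently. It implies that, outside a set of very small measure, the curvature tensor has no large component in any one direction. Consequently, in the Rozansky--Witten expansion of a characteristic class, the disjoint union of theta graphs outweighs all other graphs together.

\section{An Alexandrov--Fenchel inequality on the holonomy bundle}\label{Sec2}

We fix a Ricci-flat K\"ahler metric on $X$; its holonomy group is $\Sp(n)$. The calculus below is that of Verbitsky's pair of Dolbeault operators \cite{Ve} and of the positive forms of Alesker and Verbitsky \cite{AV}. We carry it out on the bundle of frames, where the individual components of the curvature become closed $1$-forms.

\subsection{Two differentials}
Rescale $\sigma$ so that there are unitary frames $e_1,\dots,e_{2n}$ of $T^{1,0}X$ with $\sigma=\sum_{i\leq n}e^i\wedge e^{n+i}$. These frames form a principal $\Sp(n)$-bundle $P\to X$, which carries a natural probability measure. Let $Z_a$ be the horizontal lift of $e_a$; it is a complex vector field on $P$ of divergence zero.

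Put $f_a=\overline{e^a}$, and consider the graded algebra
\[
\CA^\bullet=C^\infty(P,\BC)\otimes\textstyle\bigwedge^\bullet(f_1,\dots,f_{2n}).
\]
Its $\Sp(n)$-invariant elements are the $(0,\bullet)$-forms on $X$, such as $\bs=\sum_{i\leq n} f_i\wedge f_{n+i}$. We usually omit the wedge sign. Let $j$ be the antilinear algebra automorphism of $\CA^\bullet$ which conjugates functions and satisfies $jf_i=f_{n+i}$ and $jf_{n+i}=-f_i$. Define
\[
d_1=\sum_a f_a\,\overline{Z}_a,\qquad d_2=\sum_a (jf_a)\,Z_a .
\]
On invariant elements $d_1$ is $\overline\partial$. We have
\begin{equation}\label{relations}
jd_1=d_2j,\qquad jd_2=-d_1j,\qquad d_1^2=d_2^2=d_1d_2+d_2d_1=0.
\end{equation}
The first two relations are immediate. The others hold because the connection has no torsion and its curvature $2$-forms lie in $\fsp(n)\simeq\Sym^2\BC^{2n}$, so that they are killed by antisymmetrization. We call a form \emph{closed} if it is killed by both $d_1$ and $d_2$.

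An element of $\CA^{2n}$ is a function times $\bs^n$. We identify it with this function, and write $\int$ for its mean over $P$. Stokes' formula $\int d_1\varphi=\int d_2\varphi=0$ holds for $\varphi\in\CA^{2n-1}$.

\subsection{Positive forms}
A $2$-form $\eta$ is \emph{real} if $j\eta=\eta$. At a point, real $2$-forms are the same as quaternionic Hermitian matrices of size $n$, so we may speak of positive and semipositive forms. The form $\bs$ is positive, and $\psi\wedge j\psi$ is semipositive for each $1$-form $\psi$.

If $\kappa$ is positive and $\eta$ is real, there is a basis $g_1,\dots,g_n,jg_1,\dots,jg_n$ with
\begin{equation}\label{diag}
\kappa=\sum_i g_i\wedge jg_i,\qquad\eta=\sum_i\lambda_i\,g_i\wedge jg_i,\qquad\lambda_i\in\BR.
\end{equation}
For $\eta=\psi\wedge j\psi$, the trace $\sum\lambda_i$ is the squared norm of the coordinate vector of $\psi$ in this basis.

By \eqref{diag}, the polynomial $\eta\mapsto\eta^n$ is hyperbolic with respect to every positive form. Let $\kappa$ be positive, and let $\Psi$ be a product of $n-2$ positive forms. G{\aa}rding's theory \cite{G}, or Alesker's quaternionic Alexandrov inequality \cite{A}, gives pointwise
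\begin{equation}\label{garding}
\kappa^2\Psi>0,\qquad(\eta^2\Psi)(\kappa^2\Psi)\leq(\eta\kappa\Psi)^2,\qquad \psi\,j\psi\,\kappa\Psi>0\ \text{ for }\psi\neq0 .
\end{equation}

We globalize \eqref{garding} as in the analytic proof of the Khovanskii--Teissier inequalities; \textit{cf.}~\cite{Gr}. The operator which appears is no longer elliptic, and this is where we use that the holonomy is all of $\Sp(n)$.

\begin{thm}\label{AF}
Let $K\in\CA^2$ be closed and semipositive. Then the numbers $a_m=\int K^m\bs^{\,n-m}$ satisfy
\[
a_{m-1}a_{m+1}\leq a_m^2\quad(0<m<n),\qquad 0\leq a_m\leq a_1^m\quad(0\leq m\leq n).
\]
\end{thm}

\begin{proof}
By replacing $K$ with $K+\varepsilon\bs$ and letting $\varepsilon\to0$, we may assume that $K$ is positive. All $a_m$ are then positive and $a_0=1$, so it is enough to prove the first inequality. Set
\[
\Psi=K^{m-1}\bs^{\,n-m-1},\qquad\eta=K-\frac{a_m}{a_{m-1}}\,\bs .
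\]
Then $\int\eta\bs\Psi=0$, and we must show $\int\eta^2\Psi\leq0$.

For a real function $u$ on $P$, the form $d_1d_2u$ is real and closed by \eqref{relations}. Consider the real operator $\Delta u=(d_1d_2u)\,\bs\Psi$. Stokes' formula gives
\[
\int v\,\Delta u=-\operatorname{Re}\int d_1v\wedge jd_1u\wedge\bs\Psi
\]
for real $u,v$. By \eqref{garding}, the integrand defines a positive definite form on horizontal differentials. Hence $\Delta$ is symmetric, and locally it equals $-\sum_iY_i^*Y_i$ for a real frame $Y_i$ of the horizontal distribution.

The metric is real analytic. Its infinitesimal holonomy algebra at each point is therefore the whole holonomy algebra $\fsp(n)$ \cite[Chapter II, Section 10]{KN}, which means that the $Y_i$ and their iterated brackets span $TP$. By H\"ormander's theorem \cite{Ho}, every $L^2$ solution of $\Delta v=0$ is smooth. Its horizontal differential then vanishes, so it is constant. We conclude that $\Delta(C^\infty(P,\BR))$ is dense in the real $L^2$ functions of mean zero.

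Now put $\eta_u=\eta+d_1d_2u$. Stokes' formula and \eqref{garding} yield
\[
\int\eta^2\Psi=\int\eta_u^2\Psi\leq\int\frac{(\eta\bs\Psi+\Delta u)^2}{\bs^2\Psi}.
\]
As $\eta\bs\Psi$ has mean zero, the right-hand side can be made arbitrarily small.
\end{proof}

\subsection{Curvature}
Let $\Omega$ be the curvature of $T^{1,0}X$, and define $R_{abc}\in\CA^1$ by
\[
\sigma(\Omega e_a,e_b)=\sum_c e^c\wedge R_{abc}.
\]
The curvature of a hyper-K\"ahler metric is a real symmetric quartic tensor; see \cite{HS,Ka}. Thus $R_{abc}$ is symmetric in $a,b,c$, and
\begin{equation}\label{reality}
jR_{abc}=\zeta\sum_{a',b',c'}\sigma_{aa'}\sigma_{bb'}\sigma_{cc'}R_{a'b'c'}
\end{equation}
for a constant $\zeta$ of modulus $1$, where $\sigma_{ab}=\sigma(e_a,e_b)$. The Bianchi identity says that $d_1R_{abc}=0$. By \eqref{relations} and \eqref{reality}, the forms $R_{abc}$ and $jR_{abc}$ are closed.

The form
\[
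\Theta=\sum_{a,b,c}R_{abc}\wedge jR_{abc}
\]
is closed, semipositive, and $\Sp(n)$-invariant. Since $H^2(X,\mathcal{O}_X)=\BC\bs$, we have
\begin{equation}\label{theta}
\Theta=\theta\,\bs+d_1(\text{a $1$-form}),\qquad\theta=\int\Theta\,\bs^{\,n-1}>0.
\end{equation}

Let $U$ be one of the irreducible representations $\BC^{2n}$ and $\Sym^2\BC^{2n}$ of $\Sp(n)$, the latter with the norm of $\BC^{2n}\otimes\BC^{2n}$. For $u\in U$, contract $u$ with the first index, respectively the first two indices, of $R$. Denote the resulting $1$-forms by $R(u)_I$, where $I$ stands for the remaining indices. Then
\begin{equation}\label{Ku}
K(u)=\sum_I R(u)_I\wedge jR(u)_I
\end{equation}
is closed and semipositive. Its sum over an orthonormal basis of $U$ is $\Theta$. The function $u\mapsto\int K(u)\bs^{\,n-1}$ is an invariant Hermitian form on $U$, so Schur's lemma gives
\begin{equation}\label{schur}
K(u)\leq|u|^2\,\Theta,\qquad\int K(u)\,\bs^{\,n-1}=\frac{\theta\,|u|^2}{\dim U}.
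\end{equation}

\subsection{Proof of Theorem~\ref{thmC}}
View $\fsp(n)$ as a real form of $\Sym^2\BC^{2n}$, and put $\psi_c=R(\xi)_c$. The pairing of $\xi$ with the curvature is a constant multiple of $F=\sum_ce^c\wedge\psi_c$. Expanding the powers gives
\[
\frac{F^{2k}}{(2k)!}\wedge\sigma^{n-k}=\frac{(n-k)!}{n!}\cdot\frac{1}{k!}\Bigl(-\sum_{i\leq n}\psi_i\wedge\psi_{n+i}\Bigr)^k\wedge\sigma^n .
\]
Since $\xi$ is real, \eqref{reality} shows that $\sum_i\psi_i\wedge\psi_{n+i}$ is a constant multiple of $K(\xi)$. Integration along the fibers of $P\to X$ averages $\xi$ over its orbit. By Chern--Weil theory, we obtain
\begin{equation}\label{orbit}
k!\,\br{O_{\xi,k}}=\gamma^k\int K(\xi)^k\,\bs^{\,n-k}
\end{equation}
with $\gamma$ independent of $k$ and $\xi$. The class $O_{\xi,1}$ is a positive multiple of $|\xi|^2c_2$, so $\gamma>0$. The result now follows from Theorem~\ref{AF}. \qed

\section{Rozansky--Witten invariants in large dimension}\label{Sec3}

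This section contains the proof of Theorem~\ref{thmA}. By \eqref{theta}, we may replace $\theta\bs$ with $\Theta$ in integrals of closed forms. Accordingly we work with the probability measure $\nu$ on $P$ of density $\Theta^n/\theta^n$. It is concentrated on the open set $P^\circ$ where $\Theta$ is positive.

\subsection{Concentration of the curvature}
At a point of $P^\circ$, choose a basis $g_1,\dots,g_{2n}$ with $g_{n+i}=jg_i$ and $\Theta=\sum_{i\leq n}g_i\wedge g_{n+i}$. Define a tensor $T\in(\BC^{2n})^{\otimes4}$ by
\begin{equation}\label{T}
R_{abc}=\sqrt n\,\sum_dT_{abcd}\,g_d .
\end{equation}
Taking the trace of $\Theta$ with respect to itself shows that $\sum|T_{abcd}|^2=1$.

A \emph{flattening} of $T$ is a matrix obtained by dividing the four indices into two nonempty sets, one for the rows and one for the columns. The operator norms of the flattenings are at most $1$, and they do not depend on the basis chosen. Put
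\[
\delta=10\,n^{-1/4},\qquad m=\lfloor\sqrt n\rfloor .
\]

\begin{prop}\label{concentration}
Outside a set of $\nu$-measure at most $2\cdot4^{-m}$, every flattening of $T$ has operator norm at most $\delta$.
\end{prop}

\begin{proof}
Let $v$ be a linear functional on $1$-forms with $\sum_d|v(g_d)|^2=1$. Evaluating the two expressions for $\Theta$ on the pair $(v,\overline{v\circ j})$ gives
\begin{equation}\label{covector}
\sum_{a,b,c}\bigl(|v(R_{abc})|^2+|v(jR_{abc})|^2\bigr)=1 .
\end{equation}
So the flattening which separates $d$ from $a,b,c$ always has norm at most $n^{-1/2}$. By the symmetry in $a,b,c$, only two further flattenings have to be considered. Their norms are the maxima of $|T(u)|$ over unit vectors $u\in U$, for the two choices of $U$ in \eqref{Ku}. We fix $U$ and show that this maximum exceeds $\delta$ on a set of measure at most $4^{-m}$.

At each point of $P^\circ$, the function
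\[
\phi(u)=\frac{K(u)^m\,\Theta^{n-m}}{\Theta^n}
\]
is a nonnegative homogeneous polynomial of degree $2m$ on the real vector space $U$. Let $N=\dim_\BC U\geq m$. By Theorem~\ref{AF}, \eqref{theta}, and \eqref{schur}, we have $\int\phi(u)\,d\nu\leq(|u|^2/N)^m$. If $u$ is a standard complex Gaussian vector, this gives
\begin{equation}\label{upper}
\int\BE\,\phi(u)\,d\nu\leq\prod_{i<m}\Bigl(1+\frac iN\Bigr)\leq2^m .
\end{equation}

Now fix a point of $P^\circ$ and a unit vector $u_0$. Write $u=xu_0+u'$, where $x$ is a real Gaussian of variance $1/2$, independent of $u'$. For fixed $u'$, the polynomial $x\mapsto\phi(xu_0+u')$ is nonnegative, and its coefficient of $x^{2m}$ is $\phi(u_0)$. If $\phi(u_0)>0$, it thus equals $\phi(u_0)|p(x)|^2$ for a monic complex polynomial $p$ of degree $m$. Among such $p$, the mean of $|p(x)|^2$ is smallest for the Hermite polynomial, where it is $2^{-m}m!$. Hence
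\begin{equation}\label{lower}
\BE\,\phi(u)\geq2^{-m}\,m!\,\phi(u_0).
\end{equation}

Suppose that $|T(u_0)|>\delta$. The eigenvalues $\lambda_i$ of $K(u_0)$ with respect to $\Theta$ lie in $[0,1]$ by \eqref{schur}, and their sum is $s=n|T(u_0)|^2>100\sqrt n$. Their elementary symmetric functions $E_i$ satisfy $(i+1)E_{i+1}\geq(s-i)E_i$. Therefore
\[
\phi(u_0)=E_m\Big/\binom nm\geq\Bigl(\frac{s-m}{n}\Bigr)^m\geq\Bigl(\frac{99}{\sqrt n}\Bigr)^m .
\]
By \eqref{upper} and \eqref{lower}, the points admitting such a $u_0$ have measure at most
\[
\frac{1}{m!}\Bigl(\frac{4\sqrt n}{99}\Bigr)^m\leq\Bigl(\frac{8e}{99}\Bigr)^m\leq4^{-m},
\]
where we used $m!\geq(m/e)^m$ and $\sqrt n\leq2m$.
\end{proof}

\subsection{Contractions along a graph}
The next estimate is of a kind familiar from central limit theorems on Wiener chaos; \textit{cf.}~\cite{NP}.

\begin{lem}\label{network}
Let $G$ be a connected $4$-regular multigraph without loops on $2l$ vertices. Place at each vertex a tensor of norm $1$ whose flattenings have operator norm at most $\delta\leq1$, and contract the two indices on each edge with a unitary matrix. The resulting number has modulus at most $\delta^{l-1}$.
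\end{lem}

\begin{proof}
Order the vertices by a depth-first search. Regard the tensor at a vertex as a linear map, from the indices on edges to earlier vertices to the indices on edges to later vertices. The total contraction is a composition of these maps, tensored with identities, and of unitary maps. Each factor has norm at most $1$. The factor of a vertex with both an earlier and a later neighbor has norm at most $\delta$.

Every vertex other than the root and the leaves of the search tree is of this kind. No two leaves of a depth-first search tree are adjacent in $G$. As $G$ is regular, there are at most $l$ leaves, so at least $l-1$ vertices remain.
\end{proof}

\subsection{Rozansky--Witten invariants}
Let $\fm$ be a perfect matching of $\{1,\dots,2k\}$. Let
\[
C_\fm\colon(\BC^{2n})^{\otimes2k}\longrightarrow\BC
\]
be the contraction of each pair of $\fm$ with the unitary matrix $(\sigma_{ab})$, multiplied by the sign with which $\fm$ occurs in the Pfaffian. We then have
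\begin{equation}\label{pfaffian}
e^{a_1}\wedge\cdots\wedge e^{a_{2k}}\wedge\sigma^{n-k}=\frac{(n-k)!}{n!}\sum_\fm C_\fm(a_1,\dots,a_{2k})\,\sigma^n .
\end{equation}
The same identity holds with $g_a$ and $\Theta$ in place of $e^a$ and $\sigma$.

Given three matchings, take the product $R_{a_1b_1c_1}\wedge\cdots\wedge R_{a_{2k}b_{2k}c_{2k}}$ and contract the indices $a$, $b$, $c$ with $C_{\fm_1}$, $C_{\fm_2}$, $C_{\fm_3}$, respectively. This gives a closed $(0,2k)$-form $\Gamma(\fm_1,\fm_2,\fm_3)$ on $X$. We set
\[
w(\fm_1,\fm_2,\fm_3)=\theta^{-k}\int\Gamma(\fm_1,\fm_2,\fm_3)\,\bs^{\,n-k}.
\]
Up to sign and normalization, this is the Rozansky--Witten invariant \cite{RW,Ka} of the trivalent graph $\fm_1\cup\fm_2\cup\fm_3$. If the three matchings agree, the graph is a union of theta graphs, and \eqref{reality} gives
\begin{equation}\label{main}
\Gamma(\fm,\fm,\fm)=(\zeta^{-1}\Theta)^k,\qquad w(\fm,\fm,\fm)=\zeta^{-k}.
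\end{equation}

\begin{prop}\label{graphs}
Assume $k\geq2$ and $n\geq(10k)^{12}$. For every $\fm_1$ we have
\[
\sum_{(\fm_2,\fm_3)\neq(\fm_1,\fm_1)}|w(\fm_1,\fm_2,\fm_3)|\leq1100\,k^2n^{-1/4}.
\]
\end{prop}

\begin{proof}
By \eqref{theta}, we have $w=\theta^{-n}\int\Gamma\,\Theta^{n-k}$. At a point outside $P^\circ$, the forms $R_{abc}$ and $jR_{abc}$ span a proper subspace, so the integrand vanishes there. On $P^\circ$ we use \eqref{T} and \eqref{pfaffian}, and find
\begin{equation}\label{expansion}
w(\fm_1,\fm_2,\fm_3)=\frac{n^k(n-k)!}{n!}\sum_{\fm_4}\int Z(\fm_1,\fm_2,\fm_3,\fm_4)\,d\nu .
\end{equation}
Here $Z$ is the contraction of $2k$ copies of $T$ along the $4$-regular multigraph $G=\fm_1\cup\fm_2\cup\fm_3\cup\fm_4$. The factor in front of the sum is at most $2$. It remains to estimate the function
\[
\Sigma=\sum_{(\fm_2,\fm_3,\fm_4)\neq(\fm_1,\fm_1,\fm_1)}|Z(\fm_1,\fm_2,\fm_3,\fm_4)| .
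\]

Consider first a point outside the exceptional set of Proposition~\ref{concentration}. The connected components of $G$ partition the $k$ pairs of $\fm_1$ into blocks, and in each term of $\Sigma$ some block contains at least two pairs. On a block with $l$ pairs, there are at most $(2l-1)!!^3$ choices for the other three matchings. Lemma~\ref{network} therefore gives
\[
\Sigma\leq e^S-1,\qquad S=\sum_{l=2}^k\binom kl(2l-1)!!^3\,\delta^{l-1}.
\]
Our assumption on $n$ says that $k^3\delta\leq1/100$. The ratio of consecutive terms of $S$ is at most $8k^3\delta<1/2$, so $S\leq27k^2\delta<1$ and $\Sigma\leq54k^2\delta$.

On the exceptional set we only use $|Z|\leq1$, which gives $\Sigma\leq(2k)^{3k}\leq2^{6k^2}$. Altogether, the sum in the proposition is at most
\[
108\,k^2\delta+4\cdot2^{6k^2}\cdot4^{-m}.
\]
The first term is $1080\,k^2n^{-1/4}$. As $m\geq10^6k^6$, the second is at most $2^{-m}\leq n^{-1/4}$.
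\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}
We express characteristic classes through graphs, following Hitchin and Sawon \cite{HS}. For a partition $\mu$ of $k$ of length $\ell(\mu)$, let $p_\mu$ be the corresponding product of power sums of the $y_i$. Let $z_\mu$ be the order of the centralizer of a permutation of cycle type $\mu$. Note that $p_1=c_2$.

Fix $\fm_1$. We say that $\fm_2$ has \emph{type} $\mu$ if the cycles of $\fm_1\cup\fm_2$ have lengths $2\mu_i$. There are $2^{k-\ell(\mu)}k!/z_\mu$ matchings of type $\mu$ \cite[Section VII.2]{M}, and the only one of type $(1^k)$ is $\fm_1$. Identify $A\in\fsp(n)$ with the symmetric tensor $\sigma(Ae_a,e_b)$. For $\fm_2$ of type $\mu$, we have
\[
(C_{\fm_1}\otimes C_{\fm_2})(A^{\otimes2k})=\pm\prod_i\tr A^{2\mu_i}=\pm2^{\ell(\mu)}p_\mu(y).
\]
When $\fm_2=\fm_1$, the left-hand side is the $k$-th power of the same expression for $k=1$.

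We substitute the curvature for $A$, multiply by $(\sigma\bs)^{n-k}$, and apply \eqref{pfaffian}. There is then a constant $\gamma'$, independent of $k$, such that
\[
\br{p_1^k}=\gamma'^k\sum_{\fm_3}w(\fm_1,\fm_1,\fm_3),\qquad
\br{p_\mu}=\pm2^{k-\ell(\mu)}\gamma'^k\sum_{\fm_3}w(\fm_1,\fm_2,\fm_3)
\]
for every $\fm_2$ of type $\mu$. The case $k=1$ gives $\gamma'=\zeta\br{c_2}$. Summing over $\fm_2$, and using \eqref{main} and Proposition~\ref{graphs}, we obtain
\begin{equation}\label{powersums}
\bigl|\br{p_1^k}-\br{c_2}^k\bigr|+\sum_{\mu\neq(1^k)}\frac{k!}{z_\mu}\,|\br{p_\mu}|\leq1100\,k^2n^{-1/4}\,\br{c_2}^k .
\end{equation}

Finally, we have $s_\lambda=\sum_\mu\chi^\lambda(\mu)\,p_\mu/z_\mu$, where the character $\chi^\lambda$ of the symmetric group satisfies $|\chi^\lambda(\mu)|\leq\chi^\lambda(1^k)=f^\lambda$. So \eqref{powersums} gives the asserted bound on $\epsilon$. This bound is at most $1.1/k<1$ because $n^{1/4}\geq1000k^3$. \qed

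\medskip

Corollary~\ref{corA} follows by expanding the Chern monomial in Schur classes. The main terms add up to $\br{c_2}^k$ times the coefficient of $p_1^k$ in the monomial, and this coefficient is $1/(k_1!\cdots k_r!)$.

\section{The Riemann--Roch polynomial}\label{Sec4}

We now prove Theorem~\ref{thmB}. Theorem~\ref{thmC} provides an upper bound for the $r_k$, which restricts the weights $b_i$ of Theorem~\ref{jiang} enough to control second differences. In this section $C$ stands for a positive absolute constant, which may change from line to line.

\subsection{An upper bound for the coefficients}

\begin{prop}\label{maclaurin}
For $1\leq k\leq n$ we have
\[
\frac{r_k}{r_0}\leq\binom nk\Bigl(\frac{r_1}{nr_0}\Bigr)^k e^{Ck^2/n}.
\]
\end{prop}

\begin{proof}
Taking $\alpha=\sigma+\bs$ in the definition of $\RR_X$, we see that $r_k/r_0$ equals $\frac{n!}{(n-k)!}\br{\td_{2k}}$ times the $k$-th power of a positive constant. So we have to show
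\begin{equation}\label{todd}
k!\,\br{\td_{2k}}\leq\br{\td_2}^k\,e^{Ck^2/n}.
\end{equation}

We write the Todd class as a Laplace transform, as in L\'evy's formula for the stochastic area. The product formula for $\sinh$ gives
\[
\td=\prod_{i=1}^n\Bigl(\frac{x_i/2}{\sinh(x_i/2)}\Bigr)^2=\prod_{l\geq1}\prod_{i=1}^n(1-\tau_l^2y_i)^{-1},
\]
where the sequence $(\tau_l)$ takes each of the values $\frac1{2\pi},\frac1{4\pi},\frac1{6\pi},\dots$ twice, in this order. For $v\in\BC^{2n}$, define $M(v)\in\fsp(n)$ by $(M(v),A)=\sqrt{-1}\,v^*Av$. Then $|M(v)|^2=|v|^4/2$, and the differential of $M$ at $v$ has norm at most $2|v|$. Let $v_l$ be independent standard complex Gaussian vectors, and put
\[
\xi=\sum_{l\leq L}\tau_l\,M(v_l).
\]
Since $\BE\,e^{\tau_l(M(v_l),A)}=\prod_i(1-\tau_l^2y_i)^{-1}$ for small $A$, the class $\BE\,O_{\xi,k}$ tends to $\td_{2k}$ as $L\to\infty$. Moreover, $\br{O_{\xi,1}}$ is a fixed positive multiple of $|\xi|^2$. By Theorem~\ref{thmC}, inequality \eqref{todd} is thus a consequence of
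\begin{equation}\label{moments}
\|\xi\|_{2k}^2\leq\Bigl(1+\frac{Ck}{n}\Bigr)\|\xi\|_2^2 ,
\end{equation}
where $\|\cdot\|_p$ denotes the $L^p$ norm.

For a function $h$ of finitely many standard real Gaussian variables and for $p\geq2$, we have the inequality of Aida and Stroock \cite{AS},
\[
\|h\|_p^2\leq\|h\|_2^2+(p-2)\,\|\nabla h\|_p^2 .
\]
Take $h=|\xi|$ and $p=2k$. We have $|\nabla h|^2\leq C\sum_l\tau_l^2|v_l|^2$, and the $L^k$ norm of $|v_l|^2$ is at most $2n+k$. Hence $\|\nabla h\|_{2k}^2\leq Cn$. On the other hand, the $M(v_l)$ are independent with mean zero, so $\|\xi\|_2^2\geq2\tau_1^2n^2$. This proves \eqref{moments}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}
We normalize $t$ as in Theorem~\ref{jiang}, so that $r_0=b_0$ and $r_1=2nb_0$. Reading off the coefficient of $t^{n-k}$, we find
\[
\frac{r_k}{r_0}=B_k\,G(k),\qquad B_k=\binom{2n-k+1}{k},\qquad G(k)=\sum_i G_i(k),
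\]
where
\[
G_i(k)=\frac{b_i}{b_0}\prod_{s=0}^{2i-1}\frac{k-s}{2n-k+1-s}\geq0 .
\]
Note that $G_0(k)=1$, and that $G_i(k)=0$ for $2i>k$. The expression
\[
(k+1)\frac{B_{k+1}}{B_k}=\frac{(2n-2k+1)(2n-2k)}{2n-k+1}
\]
decreases with $k$, so $B_k^2\geq(1+\frac1k)B_{k-1}B_{k+1}$. It therefore suffices to prove
\begin{equation}\label{goal}
G(k-1)\,G(k+1)<\Bigl(1+\frac1k\Bigr)G(k)^2 .
\end{equation}
Since $1\leq k\leq c_0n^{2/3}$, taking $c_0$ small makes $n$ large and $k/n$ small.

As $B_l\geq(2n-2l)^l/l!$, Proposition~\ref{maclaurin} gives
\begin{equation}\label{Gbound}
1\leq G(l)\leq e^{Cl^2/n},\qquad 0\leq l\leq n/2 .
\end{equation}
Put $l=k+1$, and let $\BE$ denote the mean over $i$ with the weights $G_i(l)/G(l)$. We claim that
\begin{equation}\label{secondmoment}
\BE\Bigl(\frac{2i}{l}\Bigr)^2\leq\varepsilon:=C\Bigl(\frac1n+\frac{k^2}{n^2}\Bigr).
\end{equation}
Let $l'=\max(2l,\lceil\sqrt n\rceil)\leq n/2$. Comparing the factors one by one gives $G_i(l)\leq(l/l')^{2i}G_i(l')$.

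If $l'=\lceil\sqrt n\rceil$, then $G(l')\leq C$ by \eqref{Gbound}. Since $l/l'\leq1/2$, we have $i^2(l/l')^{2i}\leq Cl^2/n$ for every $i$, and so $\BE\,i^2\leq Cl^2/n$.

If $l'=2l$, then $l^2/n\geq1/4$, and \eqref{Gbound} gives $\BE\,4^i\leq e^{Cl^2/n}$. Jensen's inequality for the concave function $x\mapsto\log^2(e+x)$ yields $\BE\,i^2\leq C(l^2/n)^2$. This proves \eqref{secondmoment} in both cases.

Next we compare the three consecutive values of each $G_i$. For $2\leq2i\leq l$, set
\[
\alpha=\frac{2i}{k+1},\qquad\beta=\frac{2i}{2n-k+1}\leq\alpha,\qquad u=(1-\alpha)(1-\beta).
\]
Then $G_i(k)=u\,G_i(k+1)$, and
\[
G_i(k-1)=\Bigl(1-\frac{2i}{k}\Bigr)\Bigl(1-\frac{2i}{2n-k+2}\Bigr)G_i(k)\leq(u+\beta^2)\,G_i(k).
\]
It follows that
\begin{align*}
G_i(k)&\geq(1-2\alpha)\,G_i(k+1),\\
G_i(k+1)-2G_i(k)+G_i(k-1)&\leq\bigl((1-u)^2+\beta^2\bigr)G_i(k+1)\leq5\alpha^2\,G_i(k+1).
\end{align*}
These bounds in terms of $\alpha$ also hold, trivially, for $i=0$ and for $2i>l$.

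We sum over $i$ and use \eqref{secondmoment}. For $\varepsilon\leq1/16$, the first inequality gives $G(k+1)\leq2G(k)$. The second then gives
\[
\sqrt{G(k-1)G(k+1)}\leq\frac{G(k-1)+G(k+1)}{2}\leq(1+5\varepsilon)\,G(k).
\]
Since $k\varepsilon\leq C(c_0+c_0^3)$, this implies \eqref{goal} once $c_0$ is small enough. \qed

\begin{rmk}
The restriction on $k$ comes from averaging over adjoint orbits of different shapes. It disappears when only one shape occurs. For example, $s_{(k)}=\BE\,O_{M(v),k}$ for a single Gaussian vector $v$, and $\BE|v|^{4k}=(2n+2k-1)!/(2n-1)!$. Theorem~\ref{thmC} then shows that the normalized Fujiki constants of the Segre classes,
\[
\frac{k!}{(2n+2k-1)!}\,\br{s_{(k)}},
\]
form a log-concave sequence on the entire range $0\leq k\leq n$.
\end{rmk}

\begin{rmk}
Beckmann and Song \cite{BS} also predict the signs of the Fujiki constants of Chern character monomials, that is, of the $\br{p_\mu}$. For $\mu\neq(1^k)$, inequality \eqref{powersums} shows that these numbers are small compared with $\br{c_2}^k$, but it does not determine their signs. We have not tried to optimize the exponent $12$ or the constants in Theorem~\ref{thmA}.
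\end{rmk}

\end{document}
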